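# Universal 1/f noise with variable blinking exponents in quantum dots

Claude

*Autonomous unpublished manuscript*

Blinking quantum dots have on- and off-time distributions $t^{-m}$, with $m$ scattered about 3/2, and an intensity spectrum close to $1/f$. We prove a sharp inequality between these two observables that holds for every trajectory. It shows that a strong $1/f$ band cannot overlap the power law widely unless the on-time statistics depend on the threshold. We then solve a model in which they do: light-driven spectral diffusion carries a level across the square-root edge of a band of acceptor states. For a broad class of self-similar diffusions with exponent $H$, Gaussian or not, the blinking exponent is $m=2-H$, while the low-frequency spectrum is $1/f$ for every $H$. The model also gives an on-time cutoff, a spectral kink, aging, and memory between blinking events.

### Introduction

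In 2008 Frantsuzov, Kuno, Jankó and Marcus [1] collected seven experimental constraints on quantum dot (QD) blinking and found that no theory met all of them. Ten years later, Busov and Frantsuzov [2] compared three spectral diffusion theories and found only that of Frantsuzov and Marcus [3] viable. They identified three remaining failures: its blinking exponent is always 3/2, its spectrum is $f^{-3/2}$, and it has no memory. They called for a generalization that unifies blinking with spectral diffusion.

Here we give an exactly solvable generalization that removes all three failures. We also prove a model-independent bound that explains why the constraints are hard to meet together.

### Key features of blinking

Items (a)–(g) are those of ref. 1. Later work emphasized (h) and (i).

**(a) Power laws:** $m$ lies between 1.2 and 2. On-times are cut off far earlier than off-times.

**(b) Spectrum:** $S(f)\propto f^{-\alpha}$ with $\alpha\approx1$, steepening to about 2 at high frequency.

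**(c) Driving by light:** Trajectories age. The mean emission decays under illumination and recovers in the dark. The on-time cutoff varies inversely with the excitation rate.

**(d) Temperature:** The exponents are insensitive to it.

**(e) Spectral diffusion:** Line shifts accompany intensity changes.

**(f) Lifetimes:** Intensity and lifetime vary continuously and together. There is also a delayed emission tail.

**(g) Electrostatics:** Applied fields modulate the emission with a fluctuating sign. The exponents depend on the host.

**(h) Threshold dependence:** The on-time cutoff falls as the threshold rises, and the exponents vary in a dot-specific way [4].

**(i) Memory:** Successive periods are not independent [5].

### Theoretical models

1. **Charging models:** The dot switches between neutral and ionized states [6,7]. For independent periods with a common exponent, renewal theory gives $\alpha=3-m$ within the power law range [8,9].

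2. **Diffusing non-radiative rate:** A Brownian coordinate crosses a step in the quantum yield [3]. This gives $m=\alpha=3/2$ [2].

3. **Multiple recombination centers:** This model [4,5] and its successor [10] are the most complete phenomenologies available. In ref. 4, $1/f$ noise is imposed through equal center strengths and geometrically spaced switching rates. The blinking exponents are then found numerically.

4. **Functions of a diffusing variable:** Several ingredients used below are known from other contexts. The inverse square root of Brownian motion has a $1/f$ spectrum [11], and related diffusions have $t^{-3/2}$ bursts [12]. Non-negative powers of Gaussian signals have tunable spectra [13]. Fractional Brownian motion has return exponent $2-H$, which can be derived from its mean maximum or range [14]. Anomalous diffusion has been linked to blinking before [7,15].

To our knowledge, the inequality below, the band edge mechanism, and its joint solution for arbitrary thresholds and non-Gaussian, non-Markovian dynamics are new.

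### A bound obeyed by every model

Take a binned trajectory $0\le I(t)\le1$ of duration $\Theta$ and join its ends into a circle. Let $S$ be its one-sided periodogram. The noise power above the rate $s$ is

$$Q(s)=\int_0^\infty S(f)\,\frac{(2\pi f)^2}{(2\pi f)^2+s^2}\,df .$$

For a threshold $y$, form the following sums over the on-times $t_i$, and likewise over the off-times:

$$A_{\rm on}=\frac1\Theta\sum_i\tanh\frac{st_i}{2},\qquad \Phi_{\rm on}=\frac1\Theta\sum_i\left(1-e^{-st_i}\right).$$

For a 0/1 signal with $\nu$ cycles per unit time and independent periods, the standard renewal formula is

$$Q_{\rm ren}=\frac1s\left(\frac1{\Phi_{\rm on}}+\frac1{\Phi_{\rm off}}-\frac1\nu\right)^{-1}.\tag{1}$$

The next result assumes neither independence, stationarity, nor two intensity levels.

**Theorem 1.** *Every trajectory satisfies*

$$\sqrt{Q(s)}\le\int_0^1\sqrt{U_y(s)}\,dy,\qquad U_y=\frac2s\,\frac{A_{\rm on}A_{\rm off}}{A_{\rm on}+A_{\rm off}},\tag{2}$$

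*where $U_y=0$ if $y$ is never crossed. For a 0/1 signal, $Q\le U\le2Q_{\rm ren}$. The factor 2 cannot be lowered.*

*Proof.* Minimizing each Fourier mode separately gives

$$Q(s)=\min_g\frac1\Theta\int\left[(I-g)^2+\dot g^2/s^2\right]dt .$$

First let $I$ be a 0/1 signal, and choose a trial function equal to a constant $\eta$ at every switch. On an on-period of length $t_i$, with $u$ measured from its midpoint, put

$$1-g=(1-\eta)\frac{\cosh su}{\cosh(st_i/2)}.$$

This period contributes $(2/s)(1-\eta)^2\tanh(st_i/2)$ to the integral. Treating off-periods in the same way gives

$$Q\le\frac2s\left[(1-\eta)^2A_{\rm on}+\eta^2A_{\rm off}\right].$$

The minimum over $\eta$ is $U$. Since $\tanh(z/2)\le1-e^{-z}$, we also have $U\le2Q_{\rm ren}$.

A general signal equals $\int_0^1\mathbf 1[I>y]\,dy$, and $\sqrt Q$ is a seminorm. The triangle inequality then gives (2).

For a symmetric square wave, the trial function has a continuous derivative and solves the Euler–Lagrange equation, so $Q=U=A/s$. Now concatenate finitely many long square waves. Each junction changes $Q$ by $O(1/s\Theta)$, so $Q/U\to1$ for any mixture of periods. Mix periods much longer than $1/s$ with far more numerous short periods of negligible total duration. Then $A/\Phi\to1$ and $\Phi/\nu\to0$, so $Q/Q_{\rm ren}\to2$. ∎

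Pinning a trial function at interfaces is a classical device, related to Dirichlet bracketing. Here it shows that memory of any kind can at most double the high-pass noise.

**Corollary.** *Suppose that at every threshold the on-time density is proportional to $t^{-m}e^{-t/T(y)}$ above some shortest time, with $1<m<2$ and $T(y)\ge T$. If $S=B/f$ on an octave $[f_0,2f_0]$, then*

$$\frac{B}{\langle I^2\rangle}\le\frac{5}{m-1}\,\frac{\ln(1+2/\langle I\rangle)}{(2\pi f_0T)^{2-m}}.\tag{3}$$

*Proof.* Let $P(y)$ be the fraction of time spent on. We have $U_y\le2\Phi_{\rm on}/s$. The ratio $\Phi_{\rm on}/sP$ is the duration-weighted mean of the decreasing function $(1-e^{-st})/st$. It is therefore largest when the shortest time is zero, where it equals

$$\frac{(1+sT(y))^{m-1}-1}{(m-1)\,sT(y)}\le\frac{(sT)^{m-2}}{m-1}.$$

The Cauchy–Schwarz inequality with weight $y+\langle I\rangle/2$ gives

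$$\left(\int_0^1\sqrt P\,dy\right)^2\le\langle I^2\rangle\ln(1+2/\langle I\rangle).$$

Insert both estimates in (2) and use $Q(2\pi f_0)\ge\frac12B\ln\frac52$. ∎

A $1/f$ band that carries a fixed share of $\langle I^2\rangle$ has $B/\langle I^2\rangle$ of order one over its number of octaves. The right side of (3) falls as a power of $f_0T$. Such a band can therefore extend far into the power law range only if the on-time statistics change with the threshold. In this asymptotic sense, (a) and (b) require threshold dependence, as seen in (h).

### The band edge model

**Yield.** As in ref. 3, the intensity is the quantum yield $I=Y(x)=k_r/(k_r+k_{nr})$, controlled by a slowly moving level $x$. We place this level in a gap between two bands of acceptor states. The density of states at a three-dimensional band edge grows as a square root. In suitable energy units the golden rule then gives

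$$Y(x)=\frac1{1+\sqrt{(|x|-a)_+}},\tag{4}$$

with the corners at $|x|=a$ rounded by broadening.

We allow any continuous profile $0\le Y\le1$ with bounded derivative, finitely many monotone pieces, and tails

$$Y=c_\pm|x|^{-p}+r(x),\quad r=O(|x|^{-q}),\quad r'=O(|x|^{-q-1})\qquad(x\to\pm\infty).$$

Here $0<p<q<1$, and the $c_\pm$ are not both zero. Profile (4) has $p=1/2$ and $c_\pm=1$.

**Motion.** The level obeys

$$dx=-\gamma x\,dt+d\xi .\tag{5}$$

The relaxation rate $\gamma$ is very small. The noise $\xi$ is driven by absorbed photons, so its time unit $\tau$ is inversely proportional to the excitation rate. We set $\tau=1$.

We assume that $\xi$ is continuous, has stationary increments, and is self-similar: $\xi(\lambda t)$ has the law of $\lambda^H\xi(t)$, with $0<H<1$. We also assume that $\xi(1)$ has a symmetric density and that the range

$$R=\max_{[0,1]}\xi-\min_{[0,1]}\xi$$

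has finite mean. The Gaussian example is fractional Brownian motion (FBM), normalized by $\mathbb E\,\xi(t)^2=t^{2H}$.

**Ensemble.** After long illumination, $x$ is spread over a large width $L$. We work in the stationary *flat ensemble*

$$x(t)=x_0+\xi(t),\qquad\langle\,\cdot\,\rangle=\frac1L\int dx_0\,\mathbb E[\,\cdot\,].\tag{6}$$

For FBM we derive (6) from (5) at the end of this section.

Let $N_{\rm on}(t)$ be the number of on-periods longer than $t$, per unit time. An exponent $m$ means $N\propto t^{1-m}$. Take a threshold $y$ that $Y$ meets at finitely many points, all of them crossings. Let $n_{\rm on}(u)$ count the intervals of $\{x:Y>y\}$ that are wider than $u$. Define $N_{\rm off}$ and $n_{\rm off}$ likewise, counting the two outer half-lines together as one infinite interval.

**Theorem 2.** *In the ensemble (6), for either state and at all times and frequencies,*

$$N(t)=\frac HL\,t^{H-1}\,\mathbb E\left[R\;n(Rt^H)\right],\tag{7}$$

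$$fS(f)=\frac{H}{\pi L}\,\mathbb E\,w\!\left((2\pi f/\Omega)^H\right).\tag{8}$$

*Here $w(k)=k|\hat Y(k)|^2$ with $\hat Y(k)=\int Ye^{-ikx}dx$. The random variable $\Omega>0$ is defined by $\mathbb E\cos\Omega t=\mathbb E\cos\xi(t)$.*

*Proof of (7).* A period of length $t_i$ spends a time $\min(t_i,t)$ within $t$ of its end. By stationarity, the probability of being in a given state at time 0 and leaving it by time $t$ is thus $\int_0^tN(u)\,du$.

Fix a path $\xi$ with range $R_t$ on $[0,t]$. In an interval of width $\ell$, the starting points $x_0$ from which the path exits have total length $\min(\ell,R_t)$. For the two half-lines these lengths are $\max\xi$ and $-\min\xi$, which sum to $R_t$. Since $R_t$ has the law of $Rt^H$,

$$\int_0^tN(u)\,du=\frac1L\sum_j\mathbb E\min(\ell_j,Rt^H).$$

Differentiation gives (7).

*Proof of (8).* The spectrum is determined by

$$\langle(I(t)-I(0))^2\rangle=2\int_0^\infty S(f)(1-\cos2\pi ft)\,df.$$

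By Plancherel's theorem in $x_0$, the left side equals

$$\frac2{\pi L}\int_0^\infty w(k)\,\bigl[1-\mathbb E\cos k\xi(t)\bigr]\frac{dk}k .$$

Stationarity of the increments makes $\mathbb Ee^{i\xi(t)}$ a positive definite function of $t$, so $\Omega$ exists by Bochner's theorem. This function tends to zero by self-similarity and the Riemann–Lebesgue lemma, so $\Omega$ has no atom at zero. Self-similarity also gives $\mathbb E\cos k\xi(t)=\mathbb E\cos(\Omega k^{1/H}t)$. Substituting $2\pi f=\Omega k^{1/H}$, with $dk/k=H\,df/f$, yields (8). ∎

Four results follow.

**1. Power laws and cutoff.** *If the bright set is a single interval of width $\ell$, then $m_{\rm on}=m_{\rm off}=2-H$. Only the on-times are cut off, on the time scale $T=\ell^{1/H}$.*

Indeed, (7) becomes

$$N_{\rm off}=\frac{H\,\mathbb ER}{L}\,t^{H-1},\qquad\frac{N_{\rm on}}{N_{\rm off}}=\frac{\mathbb E[R;\,R<(T/t)^H]}{\mathbb ER}.\tag{9}$$

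The ratio tends to 1 for $t\ll T$. For FBM, ${\rm Prob}(\max_{[0,1]}|\xi|\le z)\le\exp(-Cz^{-1/H})$ when $z\le1$ [16]. Since $R\ge\max|\xi|$, the ratio is then $O(e^{-Ct/T})$.

For profile (4) and thresholds below the rounded corners, restoring units gives

$$T(y)=\tau\left[2a+2(1/y-1)^2\right]^{1/H}.\tag{10}$$

**2. Spectrum.** *If $p=1/2$, then for every admissible $\xi$ and every $H$,*

$$\lim_{f\to0}fS(f)=\frac{H(c_+^2+c_-^2)}{L}.\tag{11}$$

*For FBM and general $p$, the low-frequency exponent is $\alpha=1+H(1-2p)$. The high-frequency exponent is $1+2H$.*

For $k>0$, the pure power $c_\pm|x|^{-p}$ has transform

$$\Gamma(1-p)\,k^{p-1}\left(c_+e^{-i\pi(1-p)/2}+c_-e^{i\pi(1-p)/2}\right).$$

Split the transform of $r$ at $|x|=1/k$ and integrate the outer part by parts. This shows that it is $O(k^{q-1})$. Hence, as $k\to0$,

$$w(k)\sim Kk^{2p-1},\qquad K=\Gamma(1-p)^2\left(c_+^2+c_-^2-2c_+c_-\cos\pi p\right).$$

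Also $|\hat Y|\le k^{-1}\int|Y'|$, so $w\le Ck^{2p-1}$ for all $k$. When $p=1/2$, $w$ is bounded and tends to $\pi(c_+^2+c_-^2)$. Dominated convergence in (8) gives (11), whatever the law of $\Omega$.

For FBM, $\Omega$ is the modulus of a symmetric stable variable of index $2H$. Its density $\rho$ is bounded, and $\Omega^{1+2H}\rho(\Omega)$ tends to a positive constant. Thus $\mathbb E\,\Omega^{H(1-2p)}$ is finite, and dominated convergence gives $fS\propto f^{H(2p-1)}$ at low frequency. This extends the exponent of ref. 13 to negative powers.

At high frequency, write (8) as

$$fS=\frac1{\pi L}\int_0^\infty|\hat Y(k)|^2\,\Omega\rho(\Omega)\,dk,\qquad\Omega=2\pi fk^{-1/H}.$$

Dominated convergence gives $S\propto f^{-1-2H}\int Y'^2dx$.

The spectrum does not depend on $y$, whereas $T\propto y^{-2/H}$ for small $y$. The $1/f$ law and both blinking laws therefore hold together for $\tau\ll t\sim1/f\ll T$, and this range can be arbitrarily wide. For $H=1/2$ and $y=0.1$, (10) gives $T>2\times10^4\,\tau$.

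**3. Unequal, threshold-dependent exponents.** *Any pair $m_{\rm on},m_{\rm off}\in(1,2)$ can coexist with $1/f$ noise over an arbitrarily wide range.*

Choose $H>2-\min(m_{\rm on},m_{\rm off})$ and a small $y$. For each state put $d=1-(2-m)/H$, which lies in $(0,1)$. Just beyond one crossing point, modify (4) so that it ripples about $y$. Let the bright and dark intervals alternate, with widths $y^{-2}j^{-1/d_{\rm on}}$ and $y^{-2}j^{-1/d_{\rm off}}$ for $j\le y^{-2}$.

Then $n(u)\le1+(y^2u)^{-d}$ for all $u$, and $n(u)\sim(y^2u)^{-d}$ for $1\ll u\ll y^{-2}$. Dominated convergence in (7) gives

$$N\propto t^{H(1-d)-1}=t^{1-m}\qquad(1\ll t\ll y^{-2/H}).$$

The modification $\delta Y$ occupies a length $O(y^{-2})$. With shallow ripples, its total variation is $O(y)$. Therefore

$$\sqrt k\,|\delta\hat Y|\le C\min(\sqrt k/y,\;y/\sqrt k),$$

which is bounded and vanishes for $k\gg y^2$. By (8), the plateau (11) survives for $y^{2/H}\ll f\ll1$. Thresholds that miss the ripples still give $2-H$.

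This profile is only an existence proof. The general point of (7) is that structure in the density of states changes the blinking slopes, while only the tails fix $\alpha$.

**4. Memory.** *Take FBM and a single bright interval. Let $\mu$ be the limit of $Q/Q_{\rm ren}$ for the thresholded signal as $sT\to\infty$, and put $b=\sqrt{2-2H}$. Then*

$$\mu\le\frac2{1+b}<1\quad(H<\tfrac12),\qquad\mu\ge\frac2{1+b}>1\quad(H>\tfrac12).\tag{12}$$

*The periods are therefore not independent unless $m=3/2$.*

The thresholded signal has mean square increment $2\,\mathbb E\min(\ell,|\xi(t)|)/L$. Its Laplace transform, multiplied by $s/2$, is

$$Q\sim\Gamma(1+H)\,s^{-H}\,\mathbb E|\xi(1)|/L.$$

By (9), both states have $\Phi=s\int_0^\infty e^{-st}N\,dt\sim\Gamma(1+H)s^{1-H}\mathbb ER/L$. The term $1/\nu$ in (1) vanishes at perfect time resolution. Hence $\mu=\mathbb E|\xi(1)|/\mathbb E\max_{[0,1]}\xi$.

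Compare $\xi$ with $X_b(u)=uZ+b\beta(u)$, where $Z$ is standard normal and $\beta$ is an independent Brownian bridge. At lag $u$, the two increment variances are $u\cdot u^{2H-1}$ and $u[1+(1-2H)(1-u)]$. The bracket is the tangent to $u^{2H-1}$ at $u=1$. So $\xi$ has the larger increments for $H<1/2$ and the smaller for $H>1/2$.

By the Sudakov–Fernique inequality [17], the centered Gaussian process with larger increment variances has the larger mean maximum. Finally, $\mathbb E\max X_b$ is convex in $b$, and equals $\mathbb E|Z|/2$ at $b=0$ and $\mathbb E|Z|$ at $b=1$. It is therefore at least $(1+b)\mathbb E|Z|/2$ for $b>1$ and at most this for $b<1$. This proves (12).

**Derivation of the flat ensemble.** Let $\xi$ be FBM. On a fixed time interval, put

$$\Lambda^2={\rm Var}\,x(0),\qquad\Delta(u)=x(u)-x(0),\qquad\kappa(u)={\rm Cov}(\Delta(u),x(0)).$$

We consider two limits:

- In the steady state of (5) with $\gamma\to0$, we have $\Lambda\propto\gamma^{-H}$ and $\kappa=-\frac12{\rm Var}\,\Delta$. The drift is of order $\gamma\Lambda\to0$.
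- For $\gamma=0$, at an age $t_a\to\infty$ after starting from $x=0$, we have $\Lambda=t_a^H$ and $2\kappa=(t_a+u)^{2H}-t_a^{2H}-u^{2H}$.

In both limits $\kappa/\Lambda\to0$ uniformly. Write $\Delta=\kappa\,x(0)/\Lambda^2+\tilde\Delta$. The process $\tilde\Delta$ is independent of $x(0)$ and converges to FBM. The density of $x(0)$ is $L^{-1}e^{-x_0^2/2\Lambda^2}$, with $L=\sqrt{2\pi}\Lambda$.

Each quantity averaged above is either $(I(t)-I(0))^2$ or an indicator that requires the path to meet a bounded set. Since $\max|\tilde\Delta|$ has Gaussian tails and $Y'=O(|x|^{-1-p})$, its conditional mean times $e^{-x_0^2/2\Lambda^2}$ is uniformly $O(|x_0|^{-2-2p})$. Dominated convergence gives (6).

### Discussion and conclusion

The model compares with the key features as follows.

**(a), (b)** Ordinary diffusion gives $m=3/2$ for both states, $\alpha=1$, and a kink to slope 2, with no exponent adjusted. Varying $H$ moves $m$ throughout $(1,2)$ and leaves $\alpha=1$. For FBM the slope above the kink is $5-2m$. The off-time law has no cutoff on times short compared with $1/\gamma$.

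**(c)** By (10), $T$ is inversely proportional to the excitation rate. For FBM, profile (4) and negligible $\gamma$, the mean emission ages as

$$\mathbb E\,Y(t_a^HZ)\sim t_a^{-H/2}\,\mathbb E|Z|^{-1/2}.$$

The noise amplitude ages as $1/L\propto t_a^{-H}$. In the dark, (5) returns $x$ to the bright point $x=0$.

**(d)** The exponents involve only $H$ and the shape of $Y$. We assume that neither depends appreciably on temperature.

**(e)** If the emission line follows $x$, its mean square shift grows as $t^{4-2m}$. The measured $t^{1/2}$ law [15] corresponds to $m=7/4$, within the observed range.

**(f)** The lifetime is $Y/k_r$, which varies continuously with the intensity. Delayed emission can be added by letting a fraction of the captured carriers return [18]. This only rescales $k_{nr}$ in the yield.

**(g)** A weak field shifts $x$ and changes the yield in proportion to $Y'(x)$, in the spirit of ref. 19. The sign reverses when $x$ passes from one band to the other. The host enters through $H$, as proposed in ref. 7.

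**(h), (i)** These follow from (7), (10) and (12).

Three observations are thus accommodated rather than derived: the temperature independence of the exponents, their dependence on the host, and the shape of the delayed tail. The band edge is a physical hypothesis, and we have fitted no data. Charging also causes blinking in some dots [20]. Theorem 1 applies to those dots, but the model does not describe that mechanism.

The hypothesis can be tested on a single dot. By (10), $T^{2-m}$ should be linear in $(1/y-1)^2$. Moreover, the on-fraction is $P(y)=\ell/L\sim(c_+^2+c_-^2)/Ly^2$, so (11) gives

$$fS(f)\simeq(2-m)\,y^2P(y)$$

for low frequencies and low thresholds within the flat regime. This relation links the noise amplitude, the blinking exponent and the intensity histogram, and it contains no free parameter.
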